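\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dX}{\partial X}
\newcommand{\ol}{\overline}

\title{Quantitative thermo-acoustic imaging:\\
Exact reconstruction from a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reconstruct the absorption coefficient $q$ in the scalar model of
thermo-acoustic imaging from one measurement of the energy $q|u|^2$. The
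coefficient is only assumed to be measurable and to lie between two
positive constants. If an upper bound for $q$ is known, an explicit smooth
illumination suffices. If not, a generic illumination in $H^{-1/2}$ (in two
dimensions) or in $L^2$ (in three) works for all coefficients at once. The
formula reads the missing phase at the zeros of the data. It involves no
derivative of the data and is Lipschitz stable in a weighted norm. We also
show that one measurement does not determine $q$ in general. Plane waves
fail, every illumination fails if the positive lower bound is dropped, and
in two dimensions the exponent $-1/2$ cannot be raised.
\end{abstract}

\bigskip
\noindent{\footnotesize Mathematics Subject Classification (MSC2020):
35R30, 35J05}

\section{Introduction}

In thermo-acoustic imaging a tissue is heated by an electromagnetic pulse,
and the ultrasound that it emits is recorded outside. Inverting the
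acoustic wave gives the energy deposited at each point. The quantitative
step consists in extracting the absorption coefficient from this energy;
see \cite{AC,Bal} for background. This paper has two aims. The first is to
carry out that step exactly with one measurement, for rough coefficients
and with an illumination fixed in advance. The second is to find the limits
of such a result.

We begin with the notation. Let $X\subset\R^d$, $d=2$ or $3$, be a smooth
bounded connected open set with outward normal $\nu$. Let $k>0$ and
$L=\Delta+k^2$. For a bounded measurable $q\ge0$ and an illumination
$g\in H^{-1/2}(\dX)$, the field $u=u[q]\in H^1(X)$ is the unique solution of
\begin{equation}\label{eq:helm}
 (L+ikq)u=0\ \text{ in }X,\qquad \partial_\nu u-iku=g\ \text{ on }\dX .
\end{equation}
One measurement is the function $E=q|u|^2$ on $X$. We set
\[
 \Q=\{q\in L^\infty(X):\operatorname{ess\,inf}q>0\},\qquad
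 \Q_M=\{q\in\Q:q\le M\},
\]
and we call $g$ \emph{universal} if $q\mapsto q|u[q]|^2$ is injective on
all of $\Q$.

Ammari, Garnier, Jing and Nguyen \cite[Theorem 3.3]{AGJN} found a closed
formula for $q$. It needs $d+1$ illuminations, hence $3d+1$ measurements
after polarization, and three derivatives of the data. The illuminations
must form a proper set, meaning that one field and a Jacobian vanish
nowhere. Such a set is constructed there from $q$ itself, for $q\in H^m(X)$
with $m>1+d/2$. Ren and Soedjak \cite{RS} use two illuminations and
polarization, again under non-vanishing hypotheses. Hypotheses of this kind
can be enforced with several frequencies or with random illuminations, at
the price of more measurements \cite{Alberti,AC}.

The closest result with one measurement is due to Bal, Ren, Uhlmann and
Zhou \cite{BRUZ}. For the Dirichlet problem they obtain uniqueness,
Lipschitz stability and a convergent iteration, when $q$ ranges over a
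bounded subset of $H^m(X)$, $m>d/2$, and the illumination is close to the
trace of a complex geometric optics solution with large parameter. For a
real potential and the datum $qu^2$, where no phase is lost, see
\cite{Triki,CT1,CT2}; the last two papers allow $u$ to vanish.

Our approach is to create zeros of $u$ rather than to avoid them. Write
$u=u^0+r$, where $u^0=u[0]$ is known. Since $q$ is bounded below, the zeros
of $u$ can be seen in $E$, and at each of them the unknown complex number
$r$ equals $-u^0$. We construct illuminations that force zeros, or
asymptotic zeros, all along the boundary. These supply boundary values for
$r$, and an explicit contraction then gives $r$ and $q$ in all of $X$. The
outcome is Theorem \ref{thm:main}. For each $M$, one explicit smooth
illumination determines every $q\in\Q_M$. Moreover, universal illuminations
exist, and they are generic in $H^{(d-3)/2}(\dX)$. As far as we know,
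neither a single-measurement result for arbitrary measurable coefficients
nor a universal illumination was available for this problem.

It is natural to ask whether any nonzero $g$ would do. Theorem
\ref{thm:non} shows that the answer is no. If $u^0$ is bounded away from
zero, as for a plane wave, then $g$ is not universal. If $d=2$, no element
of $H^s(\dX)$ with $s>-1/2$ is universal, so our regularity is optimal
there. If $q$ is only assumed positive almost everywhere, the least number
of measurements is exactly two. We do not settle whether a smooth universal
illumination exists when $d=3$.

Section \ref{sec:prelim} constructs the illuminations, and Section
\ref{sec:formula} derives the formula. Section \ref{sec:noise} treats noisy
data and stability. The non-uniqueness results are in Section
\ref{sec:non}.

\section{Preliminaries}\label{sec:prelim}

The following notion takes the place of the proper sets of \cite{AGJN}.

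\begin{definition}
Let $M,\eps>0$. A nonzero $g\in H^{-1/2}(\dX)$ is
\textbf{$(M,\eps)$-speckled} if
\[
 \inf_{X\cap B(y,\eps)}|u[q]|=0\qquad\text{for all }y\in\dX
 \text{ and all }q\in\Q_M .
\]
It is \textbf{fully speckled} if this holds for all $M$ and $\eps$.
\end{definition}

We use two standard tools. The first is elliptic regularity. Let $Rf$ be
the solution $w$ of $-Lw=f$ with the homogeneous Robin condition
$\partial_\nu w=ikw$. Then $R:L^p(X)\to W^{2,p}(X)$ is bounded for
$2\le p<\infty$. In particular $R$ maps $L^2(X)$ into the H\"older space
$C^{1/2}(\ol X)$. The free field $u^0=u[0]$ is smooth inside $X$.

The second is unique continuation \cite{Regbaoui}. If
$w\in H^2_{\rm loc}(X)$ satisfies $|\Delta w|\le C|w|$ and vanishes on a
set of positive measure, then $w=0$. By extension by zero, the same holds
if $w\in H^2(X)$ has zero Cauchy data on a nonempty open part of $\dX$.
In particular $u[q]\ne0$ almost everywhere when $g\neq0$.

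\begin{proposition}\label{prop:apriori}
If $0\le q\le M$, then $r=u[q]-u^0$ satisfies $r=ikR(qu[q])$ and
\[
 \|r\|_{C^{1/2}(\ol X)}\le C(X,k)\,M\,\|u^0\|_{L^2(X)} .
\]
\end{proposition}

\begin{proof}
We have $Lr=-ikqu$ with the homogeneous Robin condition. Testing with
$\bar r$ and taking imaginary parts gives
$\int_{\dX}|r|^2+\Re\int_Xqu\bar r=0$. Hence
$\int q|u|^2\le\Re\int qu\ol{u^0}$, and so
$\|qu\|_{L^2}\le M\|u^0\|_{L^2}$.
\end{proof}

We now build a smooth speckled illumination. Given $\eps$, choose distinct
points $y_1,\dots,y_J\in\dX$ such that the balls $B(y_j,\eps/2)$ cover
$\dX$. Let $\nu_j=\nu(y_j)$, let $t_j$ be a unit tangent vector at $y_j$,
and put
\[
 U_\rho(x)=\sum_{j=1}^JP_j\Big(\frac{x-y_j}{\rho}-\nu_j\Big),\qquad
 P_j(\eta)=\frac{\zeta\,(|\eta|^2-2\zeta)}{|\eta|^{d+2}},\quad
 \zeta=\eta\cdot(-\nu_j+it_j).
\]

\begin{proposition}\label{prop:smooth}
Let $M,\eps>0$. For all small $\rho>0$, the function
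$g=\partial_\nu U_\rho-ikU_\rho\in C^\infty(\dX)$ is $(M,\eps)$-speckled,
and so is every illumination close enough to it in $H^{-1/2}(\dX)$.
\end{proposition}

\begin{proof}
The function $P_j$ is the Kelvin transform of the harmonic polynomial
$\zeta-2\zeta^2$, and $|P_j(\eta)|\le3|\eta|^{1-d}$ for $|\eta|\ge1$. For
small $\rho$ the balls $B(y_j+\rho\nu_j,\rho)$ do not meet $X$. Thus
$U_\rho$ is harmonic near $\ol X$ and bounded on $X$ uniformly in $\rho$.
Its $j$th term tends to $0$ uniformly away from $y_j$, so
$\|U_\rho\|_{L^2(X)}\to0$. Since $u^0=U_\rho+k^2RU_\rho$, Proposition
\ref{prop:apriori} gives
\[
 \sup_{q\in\Q_M}\|u[q]-U_\rho\|_{L^\infty(X)}\to0\qquad(\rho\to0).
\]
On the plane spanned by $\nu_j$ and $t_j$, $\zeta$ is a complex coordinate
and $P_j=\zeta^2(\bar\zeta-2)/|\zeta|^{d+2}$. On the circle
$|\zeta-2|=1/2$ this has modulus at least $1/32$ and winding number $-1$.
For small $\rho$, the disc $|\zeta-2|\le1/2$ corresponds to a closed disc
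$D_j\subset X\cap B(y_j,\eps/2)$, and $u[q]$ differs from the $j$th term of
$U_\rho$ by less than $1/64$ on $D_j$. Hence $u[q]$ has winding number $-1$
on the rim of $D_j$, and it vanishes somewhere in $D_j$.

By interior estimates and Proposition \ref{prop:apriori}, a small change of
$g$ in $H^{-1/2}(\dX)$ changes $u[q]$ little on $D_j$, uniformly in
$q\in\Q_M$. The winding number is therefore preserved.
\end{proof}

\begin{proposition}\label{prop:generic}
The fully speckled illuminations contain a dense $G_\delta$ subset of
$H^{(d-3)/2}(\dX)$.
\end{proposition}

\begin{proof}
Write $u^0_g$ for the free field of $g$. For $y\in\dX$, $z\in\C$ and
$n\ge1$, let $O(y,z,n)$ be the set of $g\in H^{(d-3)/2}(\dX)$ such that
$|u^0_g(x)-z|<1/n$ for some $x\in X\cap B(y,1/n)$. This set is open,
because $g\mapsto u^0_g(x)$ is continuous for each $x\in X$.

It is also dense. The critical space $H^{(d-1)/2}(\dX)$ contains a function
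that is essentially unbounded in every neighborhood of $y$. Let $U$ be its
harmonic extension. Then $h=\partial_\nu U-ikU$ lies in $H^{(d-3)/2}(\dX)$,
and $u^0_h=U+k^2RU$ satisfies $|u^0_h(x_l)|\to\infty$ along some sequence
$x_l\to y$ in $X$. If $g$ is smooth, then $u^0_g$ is bounded, so
\[
 g+\frac{z-u^0_g(x_l)}{u^0_h(x_l)}\,h
\]
tends to $g$. It belongs to $O(y,z,n)$ for large $l$.

Intersect these sets over all $n$ and over countable dense sets of $y$ and
$z$. By Baire's theorem we get a dense $G_\delta$. For $g$ in it, every
complex number is a limit of values of $u^0$ at every boundary point. Given
$q\in\Q$ and $y\in\dX$, the function $r=u[q]-u^0$ is continuous on $\ol X$.
Choose $x_l\to y$ with $u^0(x_l)\to-r(y)$. Then $u[q](x_l)\to0$.
\end{proof}

\begin{remark}
Single sources with many singularities have been used in inverse problems
for the wave equation \cite{HLO,FK}, where the mechanism is different.
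\end{remark}

\section{The exact formula}\label{sec:formula}

Fix $M>0$ and $\ell>0$ with $\ol X\subset(-\ell,\ell)^d$. We write
$x^1$ for the first coordinate of $x$ and set
\[
 \tau=1+2\ell kM,\qquad \|f\|_\tau=\|e^{\tau x^1}f\|_{L^2(X)} .
\]
In this section $C$ and $c$ depend only on $X$, $k$ and $\ell$.

We first express $r$ through $Lr$ and its boundary values. For $\xi$ in the
shifted lattice $\Xi=\frac\pi\ell(\mathbb Z^d+\frac12e_1)$, let
\[
 \psi_\xi(x)=e^{\tau x^1-i\xi\cdot x},\qquad
 \sigma_\xi=k^2+\tau^2-|\xi|^2-2i\tau\xi^1 ,
\]
so that $L\psi_\xi=\sigma_\xi\psi_\xi$ and $|\sigma_\xi|\ge\pi\tau/\ell$.
For $f\in L^2(X)$ and $\beta\in L^2(\dX)$, define
\begin{equation}\label{eq:K}
 \K(f,\beta)=\frac1{(2\ell)^d}\sum_{\xi\in\Xi}\frac1{\sigma_\xi\psi_\xi}
 \Big(-\int_Xf\psi_\xi
 +\int_{\dX}\beta\,(\partial_\nu\psi_\xi-ik\psi_\xi)\Big).
\end{equation}

\begin{lemma}\label{lem:K}
The series \eqref{eq:K} converges in $L^2(X)$, and
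\[
 \|\K(f,\beta)\|_\tau\le\frac{\ell}{\pi\tau}\|f\|_\tau
 +C\tau\|e^{\tau x^1}\beta\|_{L^2(\dX)} .
\]
If $w\in H^2(X)$ and $\partial_\nu w=ikw$ on $\dX$, then
$w=\K(-Lw,w|_{\dX})$.
\end{lemma}

\begin{proof}
The functions $(2\ell)^{-d/2}e^{i\xi\cdot x}$, $\xi\in\Xi$, form an
orthonormal basis of $L^2((-\ell,\ell)^d)$. This gives the bound for the
term in $f$. They are also orthogonal in $H^1((-\ell,\ell)^d)$, so the
trace theorem and Bessel's inequality give
\[
 \sum_{\xi\in\Xi}(1+|\xi|)^{-2}\Big|\int_{\dX}\gamma\,e^{-i\xi\cdot x}\Big|^2
 \le C\|\gamma\|^2_{L^2(\dX)} .
\]
We have
$\partial_\nu\psi_\xi-ik\psi_\xi=(\tau\nu^1-ik-i\xi\cdot\nu)\psi_\xi$ and
\[
 (\tau+k+|\xi|)(1+|\xi|)\le C\tau|\sigma_\xi| .
\]
For the last inequality, use $|\sigma_\xi|\ge\pi\tau/\ell$ when
$|\xi|^2\le2(k^2+\tau^2)$, and $|\sigma_\xi|\ge|\xi|^2/2$ otherwise. The
bound for the term in $\beta$ follows by taking for $\gamma$ the function
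$e^{\tau x^1}\beta$ and its products with the components of $\nu$.

Finally, for $f=-Lw$ and $\beta=w|_{\dX}$, Green's formula shows that the
bracket in \eqref{eq:K} equals $\sigma_\xi\int_Xw\psi_\xi$. Thus
\eqref{eq:K} is the Fourier expansion of $e^{\tau x^1}w$, extended by zero,
divided by $e^{\tau x^1}$.
\end{proof}

The data will give $r$ only at finitely many points. The next lemma serves
to interpolate between them. Let $R_\tau f$ be the solution $h$ of
$(-\Delta+3\tau^2)h=f$ with $\partial_\nu h=ikh$.

\begin{lemma}\label{lem:Rtau}
Let $h=R_\tau f$, and let $x,y\in\ol X$ with $|x-y|\le\tau^{-2}$. Then
\[
 e^{\tau y^1}|h(y)-h(x)|\le C|x-y|^{1/2}\|f\|_\tau .
\]
\end{lemma}

\begin{proof}
Test the equation with $e^{2\tau x^1}\bar h$. The boundary term is
imaginary, so
\[
 \|\nabla h\|_\tau^2+3\tau^2\|h\|_\tau^2
 \le2\tau\|\nabla h\|_\tau\|h\|_\tau+\|f\|_\tau\|h\|_\tau .
\]
Hence $\tau^2\|h\|_\tau+\tau\|\nabla h\|_\tau\le C\|f\|_\tau$. The function
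$H=e^{\tau x^1}h$ therefore satisfies
$\|\Delta H\|_{L^2}+\tau\|H\|_{H^1}\le C\|f\|_\tau$, and
$\partial_\nu H=(ik+\tau\nu^1)H$. The $H^2$ estimate for the Neumann
problem gives $\|H\|_{C^{1/2}}\le C\|H\|_{H^2}\le C\|f\|_\tau$. To
conclude, write
$e^{\tau y^1}(h(y)-h(x))=H(y)-e^{\tau(y^1-x^1)}H(x)$ and note that
$|e^{\tau(y^1-x^1)}-1|\le2\tau|x-y|\le2|x-y|^{1/2}$.
\end{proof}

Next we eliminate $q$ from the equation. Let $A=\sqrt E$. For $a\ge0$ and
$z\in\C$ put
\[
 N(a,z)=z\min\{M,a^2/|z|^2\},\qquad N(a,0)=0 .
\]
This equals $Mz$ if $\sqrt M|z|\le a$, and $a^2/\bar z$ otherwise.
Differentiating in each of the two regions gives
\begin{equation}\label{eq:N}
 |N(a,z)-N(a',z')|\le M|z-z'|+2\sqrt M\,|a-a'| .
\end{equation}
If $0\le q\le M$, then $qu=N(A,u)$ almost everywhere.

Let $\eps_M=c\tau^{-6}$, with $c\le1/2$ fixed in the next lemma. Choose
finitely many points $y_j\in\dX$ and a partition of $\dX$ into measurable
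sets $\Gamma_j\subset B(y_j,\eps_M)$. Put $X_j=X\cap B(y_j,\eps_M)$. Given
a nonnegative $a\in L^2(X)$, points $x_j\in\ol{X_j}$ and numbers
$b_j\in\C$, define $T:L^2(X)\to L^2(X)$ by $T(w)=\K(f,\beta)$, where
\begin{equation}\label{eq:T}
\begin{aligned}
 f&=ikN(a,u^0+w),\qquad h=R_\tau\big(f+(k^2+3\tau^2)w\big),\\
 \beta&=b_j+h-h(x_j)\quad\text{on }\Gamma_j .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:T}
If $c$ is small enough, the following statements hold.
\begin{itemize}
\item[(i)] $\|T(w)-T(w')\|_\tau\le\frac12\|w-w'\|_\tau$ for all $w,w'$.
\item[(ii)] If $0\le q\le M$, $r=u[q]-u^0$, $a=A$ and $b_j=r(x_j)$, then
$T(r)=r$.
\item[(iii)] Let $r$ and $r'$ be the fixed points for the data $(a,b_j)$
and $(a',b_j')$, with the same points $x_j$. Then, with $C_M$ depending
also on $M$,
\[
 \|r-r'\|_{L^2}\le C_M\big(\|a-a'\|_{L^2}+\max_j|b_j-b_j'|\big).
\]
\end{itemize}
\end{lemma}

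\begin{proof}
By \eqref{eq:N}, $\|f-f'\|_\tau\le kM\|w-w'\|_\tau$. Points of $\Gamma_j$
are within $2\eps_M\le\tau^{-2}$ of $x_j$, and $kM+k^2+3\tau^2\le C\tau^2$.
So Lemma \ref{lem:Rtau} gives
\[
 \|e^{\tau x^1}(\beta-\beta')\|_{L^2(\dX)}
 \le C\eps_M^{1/2}\tau^2\|w-w'\|_\tau .
\]
By Lemma \ref{lem:K}, the Lipschitz constant of $T$ is at most
\[
 \frac{\ell kM}{\pi\tau}+C\tau^3\eps_M^{1/2}\le\frac1{2\pi}+Cc^{1/2}.
\]
This proves (i). For (ii), take $w=r$ in \eqref{eq:T}. Then $f=ikqu=-Lr$,
so $h=r$ and $\beta=r|_{\dX}$, and Lemma \ref{lem:K} applies. For (iii),
(i) gives $\|r-r'\|_\tau\le2\|T(r')-T'(r')\|_\tau$. The right side is
estimated by \eqref{eq:N} and Lemmas \ref{lem:K} and \ref{lem:Rtau}.
\end{proof}

It remains to read the numbers $r(x_j)$ from the measurement. We define $A$
at every point $x\in X$ as the upper limit of its averages over small balls
centered at $x$. Since $u$ is continuous in $X$, the bounds
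$0<m\le q\le M$ imply
\begin{equation}\label{eq:A}
 \sqrt m\,|u(x)|\le A(x)\le\sqrt M\,|u(x)|\qquad\text{for every }x\in X .
\end{equation}
If $g$ is $(M,\eps_M)$-speckled, then $\inf_{X_j}A=0$. Choose any sequence
$x_{j,n}\in X_j$ that converges in $\ol{X_j}$ and satisfies
$A(x_{j,n})\to0$, and set
\begin{equation}\label{eq:b}
 a=A,\qquad x_j=\lim_{n\to\infty}x_{j,n},\qquad
 b_j=-\lim_{n\to\infty}u^0(x_{j,n}) .
\end{equation}
By \eqref{eq:A}, $u^0(x_{j,n})+r(x_{j,n})\to0$. Since $r$ is continuous on
$\ol X$, the last limit exists and $b_j=r(x_j)$. The map $T$ defined by
\eqref{eq:T} and \eqref{eq:b} uses only $E$, $g$ and $M$, and its fixed
point is $r$. We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $M>0$ and let $g$ be $(M,\eps_M)$-speckled, for instance the smooth
illumination of Proposition \ref{prop:smooth}. For every $q\in\Q_M$, the
map $T$ built from the single measurement $E=q|u|^2$ satisfies
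$\|u-u^0-T^n(0)\|_\tau\le2^{-n}\|u-u^0\|_\tau$, and
\begin{equation}\label{eq:formula}
 q=\lim_{n\to\infty}\frac{E}{|u^0+T^n(0)|^2}\qquad
 \text{almost everywhere in }X .
\end{equation}
If $g$ is fully speckled, this holds for every $q\in\Q$ and every
$M\ge\|q\|_{L^\infty}$. In particular, the universal illuminations contain
a dense $G_\delta$ subset of $H^{-1/2}(\dX)$ if $d=2$, and of $L^2(\dX)$
if $d=3$.
\end{theorem}

\begin{proof}
The error bound follows from Lemma \ref{lem:T}(i) and (ii). The errors are
summable in $L^2$, so $u^0+T^n(0)\to u$ almost everywhere. As $u\neq0$
almost everywhere, \eqref{eq:formula} follows. Any two elements of $\Q$ lie
in a common $\Q_M$, so a fully speckled $g$ is universal. Now use
Proposition \ref{prop:generic}.
\end{proof}

\begin{remark}
The value of the lower bound for $q$ is not used. If $g$ is fully speckled,
no upper bound need be known either: the outputs for $M=1,2,\dots$ are
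eventually equal to $q$. For an arbitrary $g\ne0$, the formula is valid as
soon as $\inf_{X_j}A=0$ for every $j$, which can be checked on the data.
Unlike the formula of \cite{AGJN}, \eqref{eq:formula} is not local.
\end{remark}

\begin{remark}
The shifted lattice in \eqref{eq:K} is H\"ahner's version \cite{Hahner} of
the Faddeev kernel. The use of an exponential weight to turn a semilinear
equation with Cauchy data into a contraction is known as the Carleman
contraction method; see \cite{Nguyen}. A contraction of another kind is
used in \cite{BRUZ}. For real fields, an analogue of \eqref{eq:N} appears
in the uniqueness proof of \cite{CT1}.
\end{remark}

\section{Measurement noise and stability}\label{sec:noise}

In this section $g$ is $(M,\eps_M)$-speckled, all coefficients satisfy
$m\le q\le M$ with $m>0$, and $C$ may depend also on $g$, $m$ and $M$. We
measure errors in the norm
\[
 \|f\|_*=\big\|f/(1+|u^0|)\big\|_{L^\infty(X)} .
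\]
It controls the $L^2$ norm, and it is equivalent to the $L^\infty$ norm
when $g$ is smooth.

\subsection{Reconstruction from noisy data}

Suppose that we know a function $a\ge0$ with $\|a-A\|_*\le\delta$, where
$0<\delta\le\sqrt m/6$. We define $a$ at every point by averages, as we did
for $A$. Then $|a-A|\le\delta(1+|u^0|)$ everywhere in $X$. Since
$\inf_{X_j}A=0$, there are points $x_j\in X_j$ with
\[
 a(x_j)\le2\delta\,(1+|u^0(x_j)|).
\]
Choose any such points and put $b_j=-u^0(x_j)$. Let $r^\delta$ be the fixed
point of the corresponding map $T$. Set $u^\delta=u^0+r^\delta$ and
$q^\delta=\min\{M,a^2/|u^\delta|^2\}$, with $q^\delta=M$ where
$u^\delta=0$.

\begin{proposition}\label{prop:noise}
We have $\|u^\delta-u\|_{L^2}+\|(q^\delta-q)u\|_{L^2}\le C\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:A},
\[
 \sqrt m\,|u(x_j)|\le3\delta(1+|u^0(x_j)|)
 \le3\delta\big(1+\|r\|_{L^\infty}+|u(x_j)|\big).
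\]
With Proposition \ref{prop:apriori}, this gives
$|b_j-r(x_j)|=|u(x_j)|\le C\delta$. Lemma \ref{lem:T}(ii) and (iii) now
bound $u^\delta-u$. For the second term, use \eqref{eq:N} and
\[
 (q^\delta-q)u=q^\delta(u-u^\delta)+N(a,u^\delta)-N(A,u).\qedhere
\]
\end{proof}

\subsection{A two-sided Lipschitz estimate}

\begin{theorem}\label{thm:stab}
Let $m\le p,q\le M$, with measurements $E_p$ and $E_q$. Then
\[
 C^{-1}\big\|\sqrt{E_p}-\sqrt{E_q}\big\|_*\le\|(p-q)\,u[q]\|_*
 \le C\big\|\sqrt{E_p}-\sqrt{E_q}\big\|_* .
\]
In particular,
$|p-q|\le C(1+E_q^{-1/2})\|\sqrt{E_p}-\sqrt{E_q}\|_*$ almost everywhere.
\end{theorem}

\begin{proof}
Let $u=u[q]$, $v=u[p]$, $w=u-v$ and $\delta=\|\sqrt{E_p}-\sqrt{E_q}\|_*$.
Since
\[
 \sqrt{E_q}-\sqrt{E_p}=(\sqrt q-\sqrt p)|u|+\sqrt p\,(|u|-|v|),
\]
it suffices to bound $\|w\|_{L^\infty}$ by $C\|(p-q)u\|_*$ and by
$C\delta$. We shall use $\|w\|_{L^\infty}\le C\|qu-pv\|_{L^2}$, which
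follows from $w=ikR(qu-pv)$.

Testing $(L+ikp)w=ik(p-q)u$ with $\bar w$ and taking imaginary parts gives
$m\|w\|_{L^2}\le\|(p-q)u\|_{L^2}$. As $qu-pv=pw+(q-p)u$, the first bound
follows.

The second bound follows from Theorem \ref{thm:main} if $\delta=0$, and
from Proposition \ref{prop:apriori} if $\delta>\sqrt m/6$. Otherwise,
$a=\sqrt{E_p}$ is an admissible noisy datum for both $p$ and $q$, and the
same $u^\delta$ serves for both. Proposition \ref{prop:noise} gives
$\|w\|_{L^2}\le C\delta$, and \eqref{eq:N} then gives
$\|qu-pv\|_{L^2}\le C\delta$.

The last assertion follows from $1+|u^0|\le C+|u|$ and $E_q\le M|u|^2$.
\end{proof}

Weighted estimates for the datum $qu^2$, with Lipschitz coefficients, were
obtained in \cite{CT1}.

\section{Non-uniqueness and the number of measurements}\label{sec:non}

Throughout this section $g\neq0$. The counterexamples rest on a familiar
effect: a small absorber takes up the same power when it is too weak as
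when it is too strong. In our normalization, this is the fact that
\begin{equation}\label{eq:z}
 z_+=\frac{4+6i}{13}\ \text{ and }\ z_-=\frac{9+6i}{13}\quad
 \text{both solve}\quad z=1+\frac{i\kappa}{\bar z},\qquad\kappa=\frac6{13}.
\end{equation}

\subsection{Pairs of coefficients with the same data}

For $(u,v)\in\C^2$ let $F(u,v)=2|v|^2u/(|u|^2+|v|^2)$, with $F(0,0)=0$.
This function is homogeneous of degree one and smooth away from the origin,
so it is Lipschitz. Also $F(u,u)=u$. Fix $M_0>0$ so small that, for every
$q_*\in\Q_{M_0}$, the map
\[
 (u,v)\mapsto\big(ikR(q_*F(u,v)),\,ikR(q_*F(v,u))\big)
\]
has Lipschitz constant at most $1/2$ on $L^2(X)^2$.

\begin{lemma}\label{lem:pairs}
Let $q_*\in\Q_{M_0}$ and $u_*=u[q_*]$. Let $y_1,\dots,y_J$ be distinct
points of $X$ at which $u_*\ne0$. For all small $c\in\R^J$ there are
bounded, almost everywhere positive coefficients $q_c,p_c$, with fields
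$u_c=u[q_c]$ and $v_c=u[p_c]$, having the following properties.
\begin{itemize}
\item[(a)] $q_c|u_c|^2=p_c|v_c|^2$, and $q_c\ne p_c$ if $c\ne0$.
\item[(b)] If $|u_c|/|v_c|$ is essentially bounded above and below by
positive constants, then $q_c,p_c\in\Q$.
\item[(c)] $u_{-c}=v_c$, and $u_c=u_*$ for $c=0$. For each closed ball
$D\subset X\setminus\{y_1,\dots,y_J\}$, the map $c\mapsto u_c\in C^1(D)$
is continuous in a neighborhood of $0$.
\item[(d)] If $Y\subset X$ and $\inf_Y|u_*|>0$, then for all small $c$ the
functions $|u_c|$, $|v_c|$, $|u_c/v_c|$ and $|v_c/u_c|$ have positive lower
bounds on $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $c\to0$.

\emph{Step 1: potentials of thin shells.}
Let $\Phi(t)=1/(4\pi t)$ if $d=3$, and $\Phi(t)=\frac1{2\pi}\log(1/t)$ if
$d=2$. The kernel of $R$ satisfies $G(x,y)=\Phi(|x-y|)+O(1)$, uniformly for
$x\in\ol X$ and $y$ in a compact subset of $X$. On
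$\Sigma=\mathbb S^{d-1}\times[0,1]$ fix a probability measure
$d\mu=\chi(s)\,d\omega\,ds$, where $d\omega$ is normalized surface measure
and $0\le\chi\in C_c^\infty(0,1)$. Put $\rho_j=|c_j|$ and
\[
 \pi_j(\omega,s)=y_j+\rho_j(1+\rho_js)\,\omega .
\]
If $\rho_j>0$, the image of $\mu$ under $\pi_j$ has a density
$\mu_j\in C_c^\infty(X)$. For $\phi\in C(\Sigma)$ we then set
\[
 V_j\phi(x)=\frac1{\Phi(\rho_j)}\int_\Sigma G(x,\pi_j)\,\phi\,d\mu,\qquad
 S_j\phi=(V_j\phi)\circ\pi_j .
\]
The mean of $\Phi(|x-\cdot|)$ over the sphere of radius $t$ about $y_j$ is
$\Phi(\max\{|x-y_j|,t\})$. Hence $V_j:C(\Sigma)\to C(\ol X)$ is uniformly
bounded, and all values of $V_j1$ lie within $o(1)$ of the interval
$[0,1]$. Since $\Phi(\rho_j)\to\infty$ as $\rho_j\to0$, $V_j$ tends to zero
in norm as an operator into $L^2(X)$, and also into $C(\ol X\setminus B)$
for every ball $B$ centered at $y_j$. Moreover,
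\[
 |\omega-\omega'|\le\rho_j^{-1}|\pi_j(\omega,s)-\pi_j(\omega',s')|
 \le|\omega-\omega'|+2\rho_j .
\]
It follows that $S_j$ converges in operator norm, as $\rho_j\to0$, to the
operator $S$ on $C(\Sigma)$ whose kernel with respect to $\mu$ is
$|\omega-\omega'|^{-1}$ if $d=3$, and $1$ if $d=2$. When $\rho_j=0$ we set
$V_j=0$ and $S_j=S$.

\emph{Step 2: the limit equation.}
Let $\Pi\phi=\int\phi\,d\mu$. If $d=2$, then $S=\Pi$. If $d=3$, the chord
length $t=|\omega-\omega'|$ has density $t/2$ on $[0,2]$, so
\[
 S1=1,\qquad\|S-\Pi\|\le\int_0^2\Big|\frac1t-1\Big|\frac t2\,dt=\frac12 .
\]
In both cases $S\Pi=\Pi S=\Pi$. By \eqref{eq:z}, the map
$\mathcal F(\phi)=\phi-1-i\kappa S(1/\bar\phi)$ vanishes at the constants
$z_\pm$. Its derivative there is $\phi\mapsto\phi+\lambda S\bar\phi$, where
$|\lambda|=\kappa/|z_\pm|^2$ equals $3/2$ or $2/3$. Composing it, in either
order, with $\phi\mapsto\phi-\lambda S\bar\phi$ gives $1-|\lambda|^2S^2$.
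This is invertible on constants because $|\lambda|\ne1$, and on $\ker\Pi$
because $|\lambda|<2$. So $\mathcal F'(z_\pm)$ is invertible.

\emph{Step 3: the coupled system.}
Let $\alpha,\beta\in C(\Sigma)^J$, with each component close to $z_+$ or
$z_-$. Put $h[\alpha]=i\kappa\sum_ju_*(y_j)V_j(1/\bar\alpha_j)$. By the
choice of $M_0$, the system
\begin{equation}\label{eq:system}
 u=u^0+h[\alpha]+ikR(q_*F(u,v)),\qquad v=u^0+h[\beta]+ikR(q_*F(v,u))
\end{equation}
has a unique solution in $L^2(X)^2$. It is a Lipschitz function of
$(h[\alpha],h[\beta])\in L^2(X)^2$, equal to $(u_*,u_*)$ at the origin.
Thus
\[
 u=u_*+h[\alpha]+\theta,\qquad\theta=ikR\big(q_*(F(u,v)-u_*)\big).
\]
By Step 1, the map $(\alpha,\beta)\mapsto\theta\in C(\ol X)$ has size and
Lipschitz constant $o(1)$. The same holds for $v$.

For $\rho_j>0$ we want $u\circ\pi_j=u_*(y_j)\alpha_j$. This reads
\begin{equation}\label{eq:shell}
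 \mathcal F(\alpha_j)=i\kappa(S_j-S)\frac1{\bar\alpha_j}
 +\frac1{u_*(y_j)}\Big(u_*-u_*(y_j)+\theta
 +i\kappa\sum_{l\ne j}u_*(y_l)V_l\frac1{\bar\alpha_l}\Big)\circ\pi_j .
\end{equation}
We impose \eqref{eq:shell} for all $j$, including those with $\rho_j=0$,
together with the analogous equations for $\beta_j$ and $v$. The right
sides have size and Lipschitz constant $o(1)$. On each closed orthant of
$\R^J$, take as center the point with $(\alpha_j,\beta_j)=(z_+,z_-)$ if the
orthant requires $c_j\ge0$, and $(z_-,z_+)$ if it requires $c_j\le0$. By
Step 2 and the contraction principle, for small $c$ there is a unique
solution in a fixed small ball about this center. It tends to the center as
$c\to0$. It depends continuously on $c$ in the orthant, because the right
sides do for fixed $(\alpha,\beta)$.

The components with $c_j=0$ enter neither \eqref{eq:system} nor the other
equations. Hence adjacent orthants give the same pair $(u,v)$ on their
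common faces. We obtain a continuous map $c\mapsto(u_c,v_c)\in L^2(X)^2$,
and $u_{-c}=v_c$ by uniqueness. Away from the shells,
$Lu_c=-ikq_*F(u_c,v_c)$, and similarly for $v_c$. Interior estimates now
give (c).

\emph{Step 4: the coefficients.}
Dropping the index $c$, define
\[
 E_1=\sum_{c_j\ne0}\frac{\kappa|u_*(y_j)|^2}{k\Phi(\rho_j)}\,\mu_j,\quad
 q=\frac{2q_*|v|^2}{|u|^2+|v|^2}+\frac{E_1}{|u|^2},\quad
 p=\frac{2q_*|u|^2}{|u|^2+|v|^2}+\frac{E_1}{|v|^2}.
\]
The terms with $E_1$ are zero off the shells, and we put $p=q=q_*$ where
$u=v=0$. On the $j$th shell, $u/u_*(y_j)$ and $v/u_*(y_j)$ are close to
$z_\pm$ and $z_\mp$, so $p$ and $q$ are bounded. Also
$h[\alpha]=ikR(E_1/\bar u)$, so \eqref{eq:system} says that $u=u[q]$, and
likewise $v=u[p]$. These fields vanish only on null sets, so $p,q>0$ almost
everywhere. Clearly $q|u|^2=p|v|^2$. On a shell, $q/p=|v|^2/|u|^2$ is close
to $9/4$ or $4/9$. This proves (a), and (b) is immediate.

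Outside any fixed neighborhood of the points $y_j$ we have $u=u_*+o(1)$
uniformly. Near $y_j$, \eqref{eq:z} gives
\[
 u=u_*+u_*(y_j)(z_\pm-1)V_j1+o(1).
\]
Since $-9/13\le\Re(z_\pm-1)<0$, we get $\Re(u/u_*(y_j))\ge1/13$ on a fixed
small ball about $y_j$, for small $c$. The same holds for $v$. Finally,
$u-v$ is bounded by Proposition \ref{prop:apriori}. This proves (d).
\end{proof}

To keep $p$ and $q$ bounded below, we must make the zeros of the two fields
coincide. In the plane this amounts to finitely many conditions, thanks to
the next lemma. A zero of $u$ is called nondegenerate if the real
differential of $u:X\to\C$ is invertible there.

\begin{lemma}\label{lem:sard}
Let $d=2$ and $g\in H^s(\dX)$ with $s>-1/2$. There is $q_*\in\Q_{M_0}$ such
that $u[q_*]$ is continuous on $\ol X$, has no zero on $\dX$, and has only
finitely many zeros in $X$, all nondegenerate.
\end{lemma}

\begin{proof}
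We may assume $s<0$. Then $u^0\in H^{s+3/2}(X)\subset C(\ol X)$, with trace
in $H^{s+1}(\dX)$. The map $q\mapsto u[q]-u^0$ is smooth from the open set
$\Q\subset L^\infty(X)$ into $W^{2,4}(X)\subset C^1(\ol X)$. Choose a
measurable $Z\subset X$ such that both $Z$ and $X\setminus Z$ meet every
ball in $X$ in a set of positive measure. Let $q=M_0(1+\mathbf 1_Z)/3$ and
$u=u[q]$.

We claim that, for each $x\in\ol X$, the derivative at $q$ of the map
$p\mapsto u[p](x)$ is onto $\C$. This derivative is
$\phi\mapsto\int_XHu\phi$, for real $\phi\in L^\infty(X)$. Here
$H\in L^2(X)$ represents the functional $f\mapsto w(x)$, where
$(L+ikq)w=-ikf$ and $\partial_\nu w=ikw$. We have $H\ne0$, because $w(x)$
can be nonzero. Taking $w\in C_c^\infty(X\setminus\{x\})$ shows that
$(L+ikq)H=0$ in $X\setminus\{x\}$, so $H$ is $C^1$ there. If the claim
fails, then $Hu$ is real after multiplying $H$ by a nonzero constant. In
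that case
\[
 0=\Im\,\Delta(Hu)=2\,\Im(\nabla H\cdot\nabla u)-2kq\,Hu
 \quad\text{almost everywhere.}
\]
On a ball where $Hu\ne0$, the coefficient $q$ would agree almost everywhere
with a continuous function. This contradicts the choice of $Z$.

By compactness of $\ol X$, there are real
$\phi_1,\dots,\phi_n\in L^\infty(X)$ and a ball $B\subset\R^n$ about $0$
with the following property. The coefficients
$q_\lambda=q+\sum\lambda_l\phi_l$, $\lambda\in B$, lie in $\Q_{M_0}$, and
the $C^1$ function $r(x,\lambda)=u[q_\lambda](x)-u^0(x)$ has a
$\lambda$-derivative of real rank two on all of $\ol X\times B$.

The zero set of $u^0+r$ in $X\times B$ is then a $C^1$ manifold of
dimension $n$. Apply Sard's theorem to its projection to $B$. For almost
every $\lambda$, all zeros of $u[q_\lambda]$ in $X$ are nondegenerate.

For the boundary, cut $\dX$ into arcs $I$ of length at most $t$. The
fractional Morrey inequality on each arc gives
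\[
 \sum_I(\operatorname{osc}_Iu^0)^2\le Ct^{2s+1}\|u^0\|^2_{H^{s+1}(\dX)}.
\]
Hence the graph $\{(u^0(x),x):x\in\dX\}$ has two-dimensional Hausdorff
measure zero. Locally, and after relabeling the $\lambda_l$, the equation
$z+r(x,\lambda)=0$ expresses $(\lambda_1,\lambda_2)$ as a Lipschitz
function of $(z,x,\lambda_3,\dots,\lambda_n)$. A Lipschitz image of the
graph in $\R^2$ is a null set. By Fubini's theorem, $u[q_\lambda]$ has no
zero on $\dX$ for almost every $\lambda$. Choose $\lambda$ with both
properties. The zeros are then isolated and form a compact set.
\end{proof}

\begin{theorem}\label{thm:non}
Let $g\in H^{-1/2}(\dX)$ be nonzero.
\begin{itemize}
\item[(i)] There are two distinct bounded coefficients, positive almost
everywhere, that give the same measurement.
\item[(ii)] If $\inf_X|u^0|>0$, they can be chosen in $\Q$, so $g$ is not
universal. If $g$ is also smooth, they can be chosen in
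$\Q\cap C^\infty(\ol X)$.
\item[(iii)] If $d=2$ and $g\in H^s(\dX)$ for some $s>-1/2$, they can be
chosen in $\Q$, so $g$ is not universal.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lem:pairs}(a) with $J=1$. For (ii), let $q_*$ be a
small positive constant. Then $\inf_X|u_*|>0$ by Proposition
\ref{prop:apriori}, and we use (d) with $Y=X$, followed by (b). The
coefficients in Step 4 are smooth functions of $(x,u,v)$, since $u$ and $v$
stay away from zero. For smooth $g$ they are therefore smooth, by elliptic
regularity.

For (iii), take $q_*$ from Lemma \ref{lem:sard}, and let $n$ be the number
of zeros of $u_*$. If $n=0$, argue as in (ii). Otherwise apply Lemma
\ref{lem:pairs} with $J=2n+1$. Choose small disjoint closed discs
$D_1,\dots,D_n\subset X$ centered at the zeros and avoiding the points
$y_j$. By nondegeneracy we may arrange that every function close to $u_*$
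in $C^1(D_i)$ is bi-Lipschitz on $D_i$ and has exactly one zero there,
which depends continuously on the function. By (c), this applies to $u_c$,
$v_c$ and $(u_c+v_c)/2$ for $|c|=\rho$, with $\rho$ small.

Let $x_i(c)$ be the zero of $u_c+v_c$ in $D_i$. It is even in $c$. Thus
\[
 c\longmapsto\big((u_c-v_c)(x_i(c))\big)_{i=1}^n\in\C^n
\]
is a continuous odd map from the sphere $\{|c|=\rho\}\subset\R^{2n+1}$ to
$\R^{2n}$. By the Borsuk--Ulam theorem it vanishes at some $c$. For this
$c$, both $u_c$ and $v_c$ vanish at $x_i(c)$, so both $|u_c|$ and $|v_c|$
are comparable to $|x-x_i(c)|$ on $D_i$. They are comparable to each other
on $X\setminus\bigcup_iD_i$ by (d). Now (a) and (b) finish the proof.
\end{proof}

\begin{remark}
Part (ii) covers plane waves and all exponentials $u^0=e^{\zeta\cdot x}$
with $\zeta\cdot\zeta=-k^2$. The coefficients produced are large on thin
shells, so there is no conflict with results that assume an a priori bound.
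\end{remark}

\subsection{Two measurements always suffice}

\begin{proposition}\label{prop:two}
Let $\Gamma\subset\dX$ be open and nonempty. Let $g_1\in C^\infty(\dX)$ be
nonzero and vanish on $\Gamma$. Let $g_2=e^{i\vartheta}$, where $\vartheta$
is real and H\"older continuous on $\dX$ but is not $C^1$ on any nonempty
open subset of $\Gamma$. Then the two measurements $q|u_1|^2$ and
$q|u_2|^2$ determine $q$ among all bounded coefficients that are positive
almost everywhere.
\end{proposition}

\begin{proof}
Suppose that $p,q\le M$ give the same data, with fields $v_j$ and $u_j$.
These belong to $C^1(\ol X)$, and $|u_1|^2|v_2|^2=|v_1|^2|u_2|^2$. By
unique continuation, neither $u_1$ nor $v_1$ vanishes on an open part of
$\Gamma$. Shrinking $\Gamma$, we may assume that $\lambda=|v_1|^2/|u_1|^2$
is positive and $C^1$ near $\Gamma$.

The boundary condition gives $\partial_\nu|u|^2=2\Re(\bar ug)$. Hence
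$\partial_\nu\lambda=0$ on $\Gamma$, and the normal derivative of
$|v_2|^2=\lambda|u_2|^2$ gives
\[
 \Re\big((\ol{v_2-\lambda u_2})\,e^{i\vartheta}\big)=0\quad\text{on }\Gamma .
\]
Near a point where $v_2-\lambda u_2\ne0$, this would make $\vartheta$ a
$C^1$ function. So $v_2=\lambda u_2$ on $\Gamma$. Together with
$|v_2|^2=\lambda|u_2|^2$, this forces $v_2=u_2$ on $\Gamma$.

The function $w=u_2-v_2\in H^2(X)$ therefore has zero Cauchy data on
$\Gamma$, and $|Lw|\le kM|w|$ by \eqref{eq:N}. Hence $w=0$ and $p=q$.
\end{proof}

\section{Conclusion}

One energy measurement determines a measurable absorption coefficient that
lies between two positive constants. The reconstruction is a geometrically
convergent iteration, and it is Lipschitz stable in a weighted norm. A
smooth illumination suffices once an upper bound is given, and a generic
illumination in $H^{(d-3)/2}(\dX)$ needs no bound. Two measurements are
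necessary and sufficient if the lower bound is dropped. They are also
necessary and sufficient for the class $\Q$ if $d=2$ and the illuminations
are required to lie in $L^2(\dX)$.

It remains open whether $H^s(\dX)$ contains a universal illumination for
some $s>0$ when $d=3$. Theorem \ref{thm:non} excludes only those whose free
field is bounded away from zero. The zeros then form curves, and our
finite-dimensional matching argument does not apply. We have also made no
attempt to optimize the spacing $\eps_M$ or the stability constants.

\begin{thebibliography}{99}

\bibitem{Alberti} G.~S. Alberti, Non-zero constraints in elliptic PDE with
random boundary values and applications to hybrid inverse problems,
arXiv:2205.00994.

\bibitem{AC} G.~S. Alberti and Y.~Capdeboscq, \emph{Lectures on Elliptic
Methods for Hybrid Inverse Problems}, Soci\'et\'e Math\'ematique de France,
2018.

\bibitem{AGJN} H.~Ammari, J.~Garnier, W.~Jing and L.~H. Nguyen,
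Quantitative thermo-acoustic imaging: An exact reconstruction formula,
\emph{J. Differential Equations} 254 (2013), 1375--1395; arXiv:1201.0619.

\bibitem{Bal} G.~Bal, Hybrid inverse problems and internal functionals,
arXiv:1110.4733.

\bibitem{BRUZ} G.~Bal, K.~Ren, G.~Uhlmann and T.~Zhou, Quantitative
thermo-acoustics and related problems, \emph{Inverse Problems} 27 (2011),
055007.

\bibitem{CT1} M.~Choulli and F.~Triki, New stability estimates for the
inverse medium problem with internal data, \emph{SIAM J. Math. Anal.} 47
(2015), 1778--1799.

\bibitem{CT2} M.~Choulli and F.~Triki, H\"older stability for an inverse
medium problem with internal data, arXiv:1712.04636.

\bibitem{FK} A.~Feizmohammadi and Y.~Kian, Global recovery of a
time-dependent coefficient for the wave equation from a single measurement,
arXiv:2002.11598.

\bibitem{Hahner} P.~H\"ahner, A periodic Faddeev-type solution operator,
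\emph{J. Differential Equations} 128 (1996), 300--308.

\bibitem{HLO} T.~Helin, M.~Lassas and L.~Oksanen, An inverse problem for
the wave equation with one measurement and the pseudorandom source,
\emph{Anal. PDE} 5 (2012), 887--912.

\bibitem{Nguyen} L.~H. Nguyen, The Carleman contraction mapping method for
quasilinear elliptic equations with over-determined boundary data,
arXiv:2203.12694.

\bibitem{Regbaoui} R.~Regbaoui, Unique continuation from sets of positive
measure, in \emph{Carleman Estimates and Applications to Uniqueness and
Control Theory}, Birkh\"auser, 2001, 179--190.

\bibitem{RS} K.~Ren and N.~Soedjak, Recovering coefficients in a system of
semilinear Helmholtz equations from internal data, arXiv:2307.01385.

\bibitem{Triki} F.~Triki, Uniqueness and stability for the inverse medium
problem with internal data, \emph{Inverse Problems} 26 (2010), 095014.

\end{thebibliography}

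\end{document}
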